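\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The $L^2$-index theorem for boundary value problems\\
by inclusion and exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lift an elliptic differential boundary value problem from a compact
manifold to a normal covering. Schick proved that kernel and cokernel of
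the lift have finite von Neumann dimension and that the resulting index
is the index of the original problem. We give a short proof which needs
no Boutet de Monvel calculus, no trace formula and no $K$-theory. An
explicit involution, made from a partition of unity, shows that an
alternating sum of indices on fibre powers of the covering vanishes. One
term of this sum is the index on the base, and every other term is the
index on the covering.

\smallskip
MSC-classification: 58J22 (primary); 58J32 (secondary)
\end{abstract}

\section{Introduction}

This paper gives a new proof of Schick's $L^2$-index theorem for
manifolds with boundary \cite{Schick}. To state it, fix a compact
Riemannian manifold $M$, Hermitian bundles $E,F$ over $M$ and a Hermitian
bundle $Y=\bigoplus_jY_j$ over $\partial M$. (Real bundles are
complexified, and $\partial M$ may be empty.) Consider a boundary value
problem $\cP=(A,T)$ which is elliptic in the sense of Lopatinsky and
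Shapiro. Here $A:C^\infty(E)\to C^\infty(F)$ is a differential operator of
order $\mu$, and the components $T_j:C^\infty(E)\to C^\infty(Y_j)$ of $T$
are differential boundary operators of arbitrary orders $\mu_j$. As in
\cite[Section 5]{Schick}, the type of $\cP$ is at most $\mu$, that is, the
normal derivatives in $T$ have order less than $\mu$.

For a discrete group $G$, a \emph{$G$-covering} is a principal $G$-bundle
$X\to M$, not necessarily connected. We keep the names of bundles,
functions and differential operators when we pull them back to $X$, but
write $\cP_X$ for the lifted problem. Put
\begin{align*}
\ker\cP_X&:=\{u\in L^2(X,E)\cap C^\infty(X,E);\ \cP_Xu=0\},\\
\coker\cP_X&:=\{h\in L^2(X,F)\oplus L^2(\partial X,Y);\
 h\perp\cP_XC_0^\infty(X,E)\},
\end{align*}
where compact supports may meet the boundary. The von Neumann dimension
$\dim_G$ of such spaces is recalled in Section \ref{sec_index}. For $X=M$
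it is the usual dimension, and $\ind\cP=\dim\ker\cP-\dim\coker\cP$.

\begin{theorem}[Schick]\label{main}
Let $\tilde M\to M$ be a normal covering with group $\Gamma$, and
$\tilde\cP:=\cP_{\tilde M}$. Then $\ker\tilde\cP$ and $\coker\tilde\cP$ are
Hilbert modules of finite $\Gamma$-dimension, and
\[
\ind_\Gamma\tilde\cP:=\dim_\Gamma\ker\tilde\cP-\dim_\Gamma\coker\tilde\cP
=\ind\cP .
\]
\end{theorem}

For closed manifolds this is due to Atiyah \cite{Atiyah}. He lifts an
almost local parametrix, expresses both indices as traces of smoothing
operators, and compares the traces. Schick carries this out in the
presence of a boundary. He needs the Boutet de Monvel calculus, a
$\Gamma$-trace class version of Rellich's lemma, and a computation of the
traces of smoothing operators with boundary terms. Other proofs of
Atiyah's theorem go through $K$-theory. Chatterji and Mislin \cite{CM}
embed $\Gamma$ in an acyclic group and use the $K$-homology of classifying
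spaces. Schick \cite{SchickKK} and Kaad and Proietti \cite{KP} use Chern
characters of flat bundles of $C^*$-modules. To apply such methods here
one must also pass from boundary conditions to $K$-homology; for this
subject see Engel and Lyko \cite{EL}.

We use none of these tools. The only fact about elliptic problems which we
quote is the classical Fredholm theorem on the compact manifold $M$
(Theorem \ref{classical}). Besides this we need standard properties of
Sobolev spaces on $M$ and of von Neumann dimension.

The idea is to compare many coverings at once. Cover $M$ by $n$
contractible charts. For $I\subset\{1,\dots,n\}$ let $X_I$ be the fibre
product over $M$ of $n$ coverings, of which the $i$-th is $\tilde M$ if
$i\in I$ and $M\times\Gamma$ if $i\notin I$. This is a covering with group
$G=\Gamma^n$. We show:
\begin{itemize}
\item $\ind_G\cP_{X_I}$ equals $\ind\cP$ if $I=\emptyset$ and
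$\ind_\Gamma\tilde\cP$ otherwise, because $X_I$ is a disjoint union of
copies of $M$ or of $\tilde M$, respectively.
\item $\sum_I(-1)^{\abs I}\ind_G\cP_{X_I}=0$, because there is an
involution which exchanges the sections for even and for odd $\abs I$ and
commutes with $\cP$ up to lower order terms.
\end{itemize}
Since $\sum_{I\ne\emptyset}(-1)^{\abs I}=-1$, the theorem follows. This
argument takes up Section \ref{sec_proof}. Sections
\ref{sec_index}--\ref{sec_reg} only establish that $\ind_G\cP_X$ is defined
and is a Fredholm index in the sense of Breuer \cite{Breuer}. The methods
of those sections are standard, and we include the proofs for completeness.

Both steps have precedents. Enlarging the group and using invariance of
the index under induction is an idea of \cite{CM}. If $L$ denotes the
class of the flat bundle with fibre $l^2\Gamma$, the two steps may be read
as $L^2=L$ and $(1-L)^n=0$. The first relation is Fell's absorption
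principle. It appears in the work of Antonini, Azzali and Skandalis
\cite{AAS} on Atiyah's theorem as the idempotence of the class of the
trace. The second is modelled on the nilpotence of reduced $K$-theory
\cite{AtiyahK}, and our involution is the usual Clifford formula for a
product of complexes \cite{ABS}. For $n=2$ it is a cut-and-paste rotation
of the kind used in Bunke's relative index theorem \cite{Bunke}. What we
have not found in the literature is the combination of the two relations
into a proof of the $L^2$-index theorem, with or without boundary.

Like \cite{Schick}, we treat local boundary conditions only. For the
Atiyah--Patodi--Singer condition see Ramachandran \cite{Ram}.

Throughout, $m=\dim M$, and $C\ge1$ is a constant which may change from
one occurrence to the next.

\section{The index of Hilbert module morphisms}\label{sec_index}

Let $G$ be a discrete group. A \emph{Hilbert module} $V$ is a Hilbert space
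with a $G$-action which embeds isometrically and equivariantly in
$l^2G\otimes H$ for some Hilbert space $H$. A \emph{morphism} is a bounded
equivariant linear map. If $p$ is the orthogonal projection onto $V$ and
$b$ runs through an orthonormal basis of $H$, then
$\dim_GV:=\sum_b(p(e\otimes b),e\otimes b)$. We use the following
elementary properties \cite[Section 1.1]{Lueck}.
\begin{enumerate}
\item[(D1)] $\dim_G$ is independent of the embedding and additive under
orthogonal sums.
\item[(D2)] $\dim_G(\ker f)^\perp=\dim_G\overline{\im f}$ for every
morphism $f:V\to W$. In particular $\dim_GV\le\dim_GW$ if $f$ is injective,
with equality if $f$ is bijective.
\item[(D3)] If $G'\subset G$ is a subgroup and $V$ is the orthogonal sum
$\bigoplus_{gG'\in G/G'}gV'$, where $V'$ is a Hilbert module for $G'$, then
$\dim_GV=\dim_{G'}V'$.
\end{enumerate}

\begin{definition}
A morphism has \emph{finite rank} if the closure of its image has finite
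$G$-dimension. It is \emph{$G$-compact} if it is a norm limit of morphisms
of finite rank, and \emph{$G$-Fredholm} if it is invertible modulo
$G$-compact morphisms.
\end{definition}

By (D1) and (D2), $G$-compactness is preserved by sums, adjoints and
composition with arbitrary morphisms.

\begin{proposition}[Breuer \cite{Breuer}]\label{stable}
If $D:V\to W$ is $G$-Fredholm, both terms of
\[
\ind_GD:=\dim_G\ker D-\dim_G(\im D)^\perp
\]
are finite, and $\ind_G(D+K)=\ind_GD$ for every $G$-compact $K$.
\end{proposition}

\begin{proof}
Let $Q$ be an inverse of $D$ modulo $G$-compact morphisms, and put
$D_t=D+tK$ for $0\le t\le1$. Approximate $1-QD$ and $QK$ within $1/3$ by
morphisms of finite rank, and let $V_0$ be the intersection of the kernels
of these two approximations. Then $\dim_GV/V_0<\infty$, and
$\abs{QD_tv}\ge\abs v/3$ for $v\in V_0$. So $d_t:=D_t|_{V_0}$ is bounded
below. In particular $\ker D_t$ injects into $V/V_0$ and has finite
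dimension. Taking adjoints gives the same for $(\im D_t)^\perp$.

The morphism $V/V_0\to W/\im d_t$ induced by $D_t$ has kernel isomorphic to
$\ker D_t$, and the orthogonal complement of its image is isomorphic to
$(\im D_t)^\perp$. Hence, by (D1) and (D2),
\[
\ind_GD_t=\dim_GV/V_0-\dim_G(\im d_t)^\perp .
\]
The projection $1-d_t(d_t^*d_t)^{-1}d_t^*$ onto $(\im d_t)^\perp$ is norm
continuous in $t$. If two orthogonal projections have distance less than
$1$, each is injective on the image of the other. So the right hand side
is locally constant.
\end{proof}

\section{Sobolev spaces on coverings}\label{sec_sob}

For integers $k\ge0$ consider on $M$ the spaces
\[
V^k:=H^{\mu+k}(E),\qquad
W^k:=H^k(F)\oplus\bigoplus_jH^{\mu+k-\mu_j-1/2}(Y_j).
\]
We call $k$ the \emph{level}. An operator \emph{gains a derivative} if it
is bounded from level $k$ to level $k+1$ for every $k\ge0$. By the
restriction theorem for Sobolev spaces, $\cP:V^k\to W^k$ is bounded. For
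$\varphi\in C^\infty(M)$, the commutator $[\cP,\varphi]$ has orders at most
$\mu-1$ and $\mu_j-1$ and type at most $\mu$. It therefore gains a
derivative.

\begin{theorem}[{\cite[Theorems 20.1.2 and 20.1.8]{Hor}}]\label{classical}
For every $k\ge0$ the operator $\cP:V^k\to W^k$ is Fredholm. There are
finite dimensional spaces $N_0$, $N_1$ of smooth sections, independent of
$k$, such that its kernel is $N_0$ and its image is the annihilator of
$N_1$ under the $L^2$-pairing.
\end{theorem}

Let $\Pi_0,\Pi_1$ be the $L^2$-orthogonal projections onto $N_0,N_1$. They
are defined on all levels and gain a derivative. Let $Qw$ be the unique
solution $u$ of $\cP u=w-\Pi_1w$, $\Pi_0u=0$. Then $Q:W^k\to V^k$ is bounded
for all $k$, and
\begin{equation}\label{base}
Q\cP=1-\Pi_0,\qquad \cP Q=1-\Pi_1 .
\end{equation}

For the rest of the paper, fix a cover of $M$ by coordinate balls and half
balls $U_1,\dots,U_n$ and real functions $\varphi_i\in C_0^\infty(U_i)$ with
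\[
\varphi_1^2+\dots+\varphi_n^2=1 .
\]
All bundles and coverings are trivial over each $U_i$. The next definition
is the familiar way to write a bundle as a summand of a trivial one.

\begin{definition}
Let $X$ be a $G$-covering, with chosen trivializations
$X|_{U_i}=U_i\times G$. For a section $u$ on $X$, or a distributional section
on $\partial X$, put
\[
Ju:=\bigl(\varphi_i\,u|_{U_i\times\{g\}}\bigr)_{g\in G,\;1\le i\le n}.
\]
This is a family of sections on the base. Conversely, for such a family
$v=(v_{g,i})$ let $Rv$ be the locally finite sum of the sections
$\varphi_iv_{g,i}$, each placed on the sheet $U_i\times\{g\}$. Then $RJ=1$.
For $\cH=V^k$ or $W^k$ define
\[
\cH(X):=\{u;\ Ju\in l^2G\otimes\cH^n\},\qquad \abs u_{\cH(X)}:=\abs{Ju}.
\]
\end{definition}

The same recipe applied to $L^2$ gives the usual $L^2$-norm. Up to
equivalence of norms $\cH(M\times G)=l^2G\otimes\cH$, and
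$\cP_{M\times G}=1\otimes\cP$.

\begin{lemma}\label{lift}
Let $X$ and $X'$ be $G$-coverings.
\begin{enumerate}
\item $\cH(X)$ is a Hilbert module in which the smooth sections of compact
support are dense. The maps $J$, $R$ and $\cP_X:V^k(X)\to W^k(X)$ are
morphisms.
\item Let $\sigma:X'|_U\to X|_U$ be an isomorphism of $G$-coverings over an
open set $U$, and $\varphi\in C_0^\infty(U)$. Then
$\varphi\sigma^*:\cH(X)\to\cH(X')$ is a morphism, and
\[
\cP_{X'}\,\varphi\sigma^*-\varphi\sigma^*\,\cP_X=[\cP,\varphi]\sigma^*
\]
gains a derivative.
\item An equivariant operator which gains a derivative is $G$-compact as a
morphism from level $0$ to level $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be one of $1$, $\cP_X$, $\varphi\sigma^*$, $[\cP,\varphi]\sigma^*$,
and let $B_0$ be the corresponding operator $1$, $\cP$, $\varphi$,
$[\cP,\varphi]$ on $M$. Two trivializations of a $G$-covering differ by a
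locally constant right translation, and over a compact set only finitely
many translations occur. Therefore each entry of the $n\times n$ matrix
$JBR$ is a finite sum of operators
$\rho\otimes\chi\varphi_iB_0\varphi_{i'}$, with $\rho$ a right translation of
$l^2G$ and $\chi$ a cutoff function. So $JBR$ is bounded between the same
levels as $B_0$.

For $B=1$ this shows that $JR$ is a bounded idempotent. Its image
$J\cH(X)$ is thus closed, and $R$ is a bounded surjection onto $\cH(X)$.
Density follows by applying $R$ to finite families of smooth sections. The
rest of 1 and 2 follows from $B=R(JBR)J$.

By Rellich's lemma, the inclusion $\iota$ of level $1$ in level $0$ on $M$
is a norm limit of operators with finite dimensional image. The inclusion
on $X$ equals $R(1\otimes\iota)J$, so it is $G$-compact. This proves 3.
\end{proof}

We write $D_X:V^0(X)\to W^0(X)$ for the morphism given by $\cP_X$ on level
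$0$.

\begin{proposition}\label{fredholm}
Put $Q_X:=R(1\otimes Q)J:W^k(X)\to V^k(X)$. Then
\[
S_0:=1-Q_X\cP_X\qquad\text{and}\qquad S_1:=1-\cP_XQ_X
\]
gain a derivative. In particular, $D_X$ is $G$-Fredholm.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality up to operators which gain a derivative. The
$n$ components of $J$ and of $R$ have the form $\varphi_i\sigma^*$, for
isomorphisms $\sigma$ between $X$ and $M\times G$ over $U_i$. By Lemma
\ref{lift}, $J\cP_X\equiv(1\otimes\cP)J$ and
$\cP_XR\equiv R(1\otimes\cP)$. With \eqref{base} we get
\[
Q_X\cP_X\equiv R(1\otimes Q\cP)J\equiv RJ=1,\qquad
\cP_XQ_X\equiv R(1\otimes\cP Q)J\equiv RJ=1 .\qedhere
\]
\end{proof}

\section{Regularity of kernel and cokernel}\label{sec_reg}

Theorem \ref{main} concerns subspaces of $L^2$, whereas $\ind_GD_X$ is
formed in Sobolev spaces. In this section we check that this makes no
difference. For the kernel we derive the usual local a priori estimate.
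For the cokernel we use Nirenberg's method of tangential translations
\cite{Nir}.

\begin{proposition}\label{regular}
For every $G$-covering $X$, the spaces $\ker\cP_X$ and $\coker\cP_X$ are
closed in $L^2$, and there are bijective morphisms $\ker D_X\to\ker\cP_X$
and $\coker\cP_X\to(\im D_X)^\perp$. Hence both have finite dimension, and
\[
\ind_G\cP_X:=\dim_G\ker\cP_X-\dim_G\coker\cP_X=\ind_GD_X .
\]
\end{proposition}

\begin{proof}
When we work in the chart $U_i$, let $\psi\in C_0^\infty(U_i)$ be a real
function which equals $1$ near $\supp\varphi_i$.

\emph{The kernel.} If $u\in\ker D_X$, then $u=S_0^ku\in V^k(X)$ for all $k$.
So $u$ is smooth and lies in $\ker\cP_X$. For the converse it suffices to
prove
\begin{equation}\label{apriori}
\abs{\varphi_iu}_{H^\mu}\le C\abs u_{L^2(U_i)}
\qquad\text{for smooth solutions of $\cP u=0$ on $U_i$.}
\end{equation}
Indeed, summing the squares over all sheets and charts gives
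$\abs u_{V^0(X)}\le C\abs u_{L^2}$ on $\ker\cP_X$. Then the two kernels
coincide and their norms are equivalent.

To prove \eqref{apriori}, normalize $\abs u_{L^2(U_i)}=1$. Take a smooth
$\eta:\R\to[0,1]$ which is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$,
and put $\chi_l=\eta(4^l\psi)$ for $l\ge0$. Then $\chi_{l+1}=1$ near
$\supp\chi_l\subset\supp\psi$, and each $C^r$-norm of $\chi_l$ grows at most
exponentially in $l$. By \eqref{base},
\[
\chi_lu=\bigl(Q[\cP,\chi_l]+\Pi_0\chi_l\bigr)\chi_{l+1}u .
\]
Put $a_l=\abs{\chi_lu}_{H^{\mu+1}}$ and $\theta=\mu/(\mu+1)$. The
interpolation inequality
$\abs v_{H^\mu}\le C\abs v_{H^{\mu+1}}^\theta\abs v_{L^2}^{1-\theta}$ yields
\[
a_l\le C^{l+1}\abs{\chi_{l+1}u}_{H^\mu}\le C^{l+1}a_{l+1}^\theta,
\qquad\text{hence}\qquad
a_0\le C^{1+2\theta+3\theta^2+\cdots}\,a_l^{\theta^l},
\]
with $C$ independent of $u$ and $l$. As $u$ is smooth, $a_l$ grows at most
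exponentially, so $\limsup a_l^{\theta^l}\le1$. Thus $a_0$ is bounded
independently of $u$, and \eqref{apriori} follows from
$\varphi_iu=\varphi_i\chi_0u$.

\emph{The cokernel.} It is closed by definition. Let $h\in\coker\cP_X$ and
choose $k$ with $W^k(X)\subset L^2$. The functional $\ell=(\cdot,h)_{L^2}$ on
$W^k(X)$ vanishes on $\cP_XV^k(X)$ by density, so
$\ell=\ell S_1=\ell S_1^k$. It therefore extends uniquely to $W^0(X)$, with
norm at most $C\abs h_{L^2}$, and the extension vanishes on $\im D_X$. Its
Riesz representative defines an injective morphism
$\coker\cP_X\to(\im D_X)^\perp$. For surjectivity we must show that every
$\ell\in W^0(X)^*$ with $\ell D_X=0$ is bounded in the $L^2$-norm. For the
$F$-component this holds by the definition of $W^0$, so only the boundary
components remain.

Let $U_i$ be a boundary chart, $\partial_a$ a tangential coordinate vector
field, and $\xi=\psi\partial_a$. Trivialize the bundles over $U_i$, and let
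$\tau_t$ be pull back by the flow of $\xi$, performed in all sheets at
once. This is a strongly continuous group on $V^k(X)$ and $W^k(X)$, and
$\xi:W^1(X)\to W^0(X)$ is bounded. The operator $D_t:=\tau_{-t}D_X\tau_t$ is
the lift of a problem with the same orders and type as $\cP$, whose
coefficients are smooth in $t$. Hence $B_t:=D_tQ_X+S_1$ is a norm smooth
family of operators on $W^0(X)$, and $B_0=1$. The functionals
$\ell_t:=\ell\tau_t$ satisfy $\ell_tD_t=0$, so $\ell_tB_t=\ell_tS_1$. For
small $t$ we obtain
\[
\ell_t=\bigl(\ell_t|_{W^1(X)}\bigr)\circ S_1B_t^{-1},\qquad
\ell_t(w)=\ell(w)+\int_0^t\ell_s(\xi w)\,ds\quad(w\in W^1(X)).
\]
Since $\ell_t$ is locally bounded in $W^0(X)^*$, the second formula shows
that it is continuous in $W^1(X)^*$. The first then shows that it is
continuous in $W^0(X)^*$. In the same way, if it is $C^r$ in $W^0(X)^*$,
then it is $C^{r+1}$ in $W^1(X)^*$ and hence in $W^0(X)^*$. So $\ell_t$ is
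smooth, and its derivatives $\ell\xi^r$ at $t=0$ are bounded on $W^0(X)$.

Let $f_g$ be the $Y_j$-component of $\ell\varphi_i$ on the sheet
$U_i\times\{g\}$. It is a compactly supported distribution on $\R^{m-1}$.
We have $\xi=\partial_a$ near $\supp\varphi_i$, and $\mu-\mu_j-1/2<\mu$. So
the boundedness of all $\ell\xi^r$ and the Leibniz rule give
\[
\sum_{g\in G}\abs{\partial_a^rf_g}^2_{H^{-\mu}}<\infty
\qquad\text{for all $r\ge0$ and all tangential $\partial_a$.}
\]
Taking $r=0$ and $r=\mu$, we get $\sum_g\abs{f_g}_{L^2}^2<\infty$ from
Plancherel's theorem. Therefore $\ell=\sum_i(\ell\varphi_i)\varphi_i$ is
bounded in the $L^2$-norm.

The last assertion follows from (D2) and Propositions \ref{stable} and
\ref{fredholm}.
\end{proof}

\section{Proof of the $L^2$-index theorem}\label{sec_proof}

\begin{situation}
Let $\pi:\tilde M\to M$ be the covering of Theorem \ref{main} and put
$G=\Gamma^n$. For $I\subset\{1,\dots,n\}$ define
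\[
X_I:=Z_1\times_M\dots\times_MZ_n,\qquad
Z_i:=\begin{cases}\tilde M&\text{if }i\in I,\\
M\times\Gamma&\text{if }i\notin I.\end{cases}
\]
With the factorwise action, $X_I$ is a $G$-covering of $M$.
\end{situation}

\begin{lemma}\label{induction}
$\ind_G\cP_{X_\emptyset}=\ind\cP$, and
$\ind_G\cP_{X_I}=\ind_\Gamma\tilde\cP$ for $I\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $I\ne\emptyset$. Embed $\Gamma$ in $G$ by putting $\gamma$ in the places
$i\in I$ and $e$ in the others. Embed $\tilde M$ in $X_I$ by putting $x$ in
the places $i\in I$ and $(\pi(x),e)$ in the others. The second embedding is
a $\Gamma$-equivariant map over $M$. Since $G$ acts simply transitively on
the fibres of $X_I$,
\[
X_I=\coprod_{g\Gamma\in G/\Gamma}g\tilde M .
\]
Hence $\ker\cP_{X_I}=\bigoplus_{g\Gamma}g\ker\tilde\cP$, and likewise for the
cokernel. Now apply (D3). For $X_\emptyset=M\times G$ use the trivial
subgroup in the same way.
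\end{proof}

\begin{lemma}\label{alternating}
$\sum_I(-1)^{\abs I}\ind_G\cP_{X_I}=0$.
\end{lemma}

\begin{proof}
For each $i$ fix a trivialization $\tilde M|_{U_i}\cong U_i\times\Gamma$.
Applying it or its inverse to the $i$-th factor gives isomorphisms of
$G$-coverings
\[
\sigma_i:X_I|_{U_i}\to X_{I\triangle\{i\}}|_{U_i},
\]
where $\triangle$ is the symmetric difference. Together they form an
involution $\sigma_i$ of the part of $\coprod_IX_I$ over $U_i$. Over
$U_i\cap U_j$ the involutions $\sigma_i$ and $\sigma_j$ commute, because for
$i\ne j$ they change different factors.

Let $\varepsilon_i$ be the function on $\coprod_IX_I$ with the value
$(-1)^{\#\{j\in I;\,j<i\}}$ on $X_I$. It changes sign under $\sigma_j$
exactly if $j<i$. So the operators $c_i:=\varepsilon_i\sigma_i^*$ satisfy
\[
c_i^2=1\ \text{ over }U_i,\qquad
c_ic_j+c_jc_i=0\ \text{ over }U_i\cap U_j\quad(i\ne j).
\]
They commute with functions pulled back from $M$. Therefore
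\[
c:=\sum_{i=1}^n\varphi_ic_i\qquad\text{satisfies}\qquad
c^2=\sum_{i=1}^n\varphi_i^2=1 .
\]
By Lemma \ref{lift}, $c$ is a morphism of $\bigoplus_IV^0(X_I)$ and of
$\bigoplus_IW^0(X_I)$, and it commutes with $\bigoplus_ID_{X_I}$ up to a
$G$-compact morphism. It exchanges the summands with $\abs I$ even and
those with $\abs I$ odd. If $D_{\mathrm{ev}}$ and $D_{\mathrm{odd}}$ are the
corresponding sums of the $D_{X_I}$, then
$cD_{\mathrm{odd}}c-D_{\mathrm{ev}}$ is thus $G$-compact. Since $c$ is
invertible, Proposition \ref{stable} gives
\[
\ind_GD_{\mathrm{ev}}=\ind_G(cD_{\mathrm{odd}}c)=\ind_GD_{\mathrm{odd}} .
\]
By (D1) and Proposition \ref{regular}, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Finiteness is contained in Proposition \ref{regular}. By the two lemmas,
\[
0=\ind\cP+\sum_{I\ne\emptyset}(-1)^{\abs I}\ind_\Gamma\tilde\cP
=\ind\cP-\ind_\Gamma\tilde\cP .\qedhere
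\]
\end{proof}

\end{document}
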